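\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\D}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\tr}{{\rm tr\,}}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{example}[claim]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Bound states of curved polymer chains: sharp conditions,
two-sided bounds and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\small We consider identical point interactions at the
vertices of an infinite equilateral polygon in $\R^d$, $d=2,3$, which
is not a line. The spectrum below the threshold of the straight chain
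is never empty, and we show that it is discrete if and only if the
bending angles tend to zero and remote parts of the chain separate, at
whatever rate. If the separation exceeds a certain logarithmic rate,
the sum of the square roots of the binding energies is comparable to
the sum of the squared angles. We also find the eigenvalue asymptotics
for slowly decaying and for weak bending, including the critical
constant beyond which the number of bound states is infinite.}
\end{quote}


\section{Introduction}

A bend in an infinite channel can trap a quantum particle. For
channels with hard walls this was discovered in \cite{ES}, and it is
now known to suffice that the curvature tends to zero at infinity, see
\cite{CDFK} and the survey \cite{Kr}. The results are more restrictive
if the particle can tunnel between different parts of the channel.

The model treated here is the polymer chain, an array of identical
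point interactions with a fixed distance between neighbors. Exner
\cite{Ex1} proved that a non-straight chain has at least one
eigenvalue below the threshold $E$ of the straight one, provided its
chords are comparable to the corresponding arcs and their ratio tends
to one at a power rate. The parallel theorem for leaky wires \cite{EI}
has hypotheses of the same kind, and slowly decaying curvature is
among the open problems listed for that model in \cite{Ex2}. Later
work extended the existence result to soft waveguides, arrays of
potential wells and periodic wires, with perturbations confined to a
bounded region \cite{EV, Ex3, ESp, Ex4}. We are not aware of an
improvement for the chain itself.

In this paper we first replace the hypotheses of \cite{Ex1} by two
conditions which involve no rate, and which are necessary and
sufficient for the spectrum below $E$ to be discrete. Then we
strengthen the conclusion. Under a mild separation condition, implied
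by the first hypothesis of \cite{Ex1}, we determine the ground-state
binding energy up to a constant factor and prove that
$$ c\sum_j \beta_j^2 \;\le\; \sum_n \sqrt{E-E_n} \;\le\;
C\sum_j\beta_j^2\,, $$
where $E_n$ are the eigenvalues below $E$ and $\beta_j$ is the
discrete curvature at the $j$-th vertex (Theorem~\ref{main}). Finally,
we compute the rate at which the eigenvalues accumulate when the
curvature decays like $|j|^{-p}$, $0<p\le1$ (Theorem~\ref{slow}), and
the binding energy of a weakly bent chain (Theorem~\ref{weak}). All
this holds for every value of the coupling constant.

The closest quantitative results concern other models. They are the
upper bounds on eigenvalue moments for hard-wall guides in \cite{ELW},
the accumulation asymptotics for twisted tubes in \cite{BKRS, Ra}, and
the weak-bending expansion of \cite{EK} for planar leaky wires which
are straight outside a compact set. From \cite{Ex1, EI} we take the
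observation that bending changes all entries of the matrix in Krein's
formula in the same direction. Where those papers estimate the
Hilbert--Schmidt norm of this change, we use its row sums as the
potential of a Schr\"odinger operator on $\Z$, which turns out to
control the spectrum from both sides.


\section{Setting of the problem} \label{setting}

A {\em chain} is a sequence $Y=\{y_j\}_{j\in\Z}\subset\R^d$, $d=2,3$,
whose distances $\varrho_{jk}:=|y_j-y_k|$ satisfy $\varrho_{j,j+1}=1$
and $\inf_{j\ne k}\varrho_{jk}>0$. Any other edge length is reduced to
this one by scaling. The straight chain is denoted by $Y_0$. We put
$$ t_j:=y_{j+1}-y_j\,,\quad b_j:=t_j-t_{j-1}\,,\quad
\beta_j:=|b_j|\,,\quad r(n):=\inf_{|j-k|\ge n}\varrho_{jk}\,. $$
Thus $\beta_j=2\sin(\vartheta_j/2)$, where $\vartheta_j$ is the
bending angle at $y_j$. Our basic assumptions are
\begin{description}
\item{\em (h1)} $\;\beta_j\to0$ as $|j|\to\infty$,
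\item{\em (h2)} $\;r(n)\to\infty$ as $n\to\infty$.
\end{description}
In \cite{Ex1} it is assumed that $r(n)\ge c_1n$ with $c_1>0$, and that
\begin{equation} \label{old}
1-\frac{\varrho_{jk}}{|j-k|}\le c_2\left[1+|j+k|^{2\mu}\right]^{-1/2}
\end{equation}
in a sector $\omega<j/k<\omega^{-1}$; the proof given there needs
$\mu>\frac12$. The first of these conditions implies {\em (h2)}, and
the second, taken at $k=j+2$ with any $\mu>0$, implies {\em (h1)}.

For $\kappa>0$ let $G_\kappa$ be the kernel of
$R_\kappa:=(-\Delta+\kappa^2)^{-1}$ as a function of the distance,
$\xi_\kappa$ its regularized value at the origin, and
$F_\kappa=-\partial G_\kappa/\partial\kappa^2$ the kernel of
$R_\kappa^2$. For $d=2$ and $d=3$, respectively,
\begin{align*}
G_\kappa(r)&=\frac{K_0(\kappa r)}{2\pi}\,, &
\xi_\kappa&=-\frac{\ln(\kappa/2)+\gamma_{\rm E}}{2\pi}\,, &
F_\kappa(r)&=\frac{rK_1(\kappa r)}{4\pi\kappa}\,, \\
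G_\kappa(r)&=\frac{\e^{-\kappa r}}{4\pi r}\,, &
\xi_\kappa&=-\frac{\kappa}{4\pi}\,, &
F_\kappa(r)&=\frac{\e^{-\kappa r}}{8\pi\kappa}\,,
\end{align*}
where $\gamma_{\rm E}$ is Euler's constant. The functions $G_\kappa$,
$F_\kappa$ and $g_\kappa:=-G'_\kappa$ are positive, decrease in both
$r$ and $\kappa$, and decay exponentially in $r$. Moreover, $\kappa
G_\kappa\le g_\kappa$ and
$F_\kappa(0)=-\partial\xi_\kappa/\partial\kappa^2$.

A ball of radius $R$ contains at most $(1+2R/r(1))^d$ vertices. Hence
the series $\sum_{k\ne j}G_\kappa(\varrho_{jk})$ and
$\sum_kF_\kappa(\varrho_{jk})$ are bounded, and their parts with
$\varrho_{jk}\ge R$ tend to zero as $R\to\infty$. Both statements are
uniform in $j$ and involve $Y$ only through a lower bound on $r(1)$;
we refer to them as the {\em packing bound}. We also use repeatedly
that a symmetric matrix $B$ with non-negative entries satisfies
\begin{equation} \label{schur}
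|(\psi,B\psi)|\le\sum_j\Big(\sum_kB_{jk}\Big)|\psi_j|^2\,.
\end{equation}
It follows that for $\alpha\in\R$ the formulae
$$ [\Gamma_Y(\kappa)]_{jj}:=\alpha-\xi_\kappa\,,\qquad
[\Gamma_Y(\kappa)]_{jk}:=-G_\kappa(\varrho_{jk})\quad(j\ne k) $$
define a bounded operator on $\ell^2(\Z)$. The map
$T_\kappa\psi:=\sum_j\psi_jG_\kappa(|\cdot-y_j|)$ from $\ell^2(\Z)$ to
$L^2(\R^d)$ is also bounded, since $T_\kappa^*T_\kappa$ has the
entries $F_\kappa(\varrho_{jk})$.

Let $H_Y$ be the self-adjoint Hamiltonian with a point interaction of
strength $\alpha$ at each vertex \cite[Secs.~III.1.1, III.4]{AGHH}.
All we need from its construction is Krein's formula,
\begin{equation} \label{krein}
(H_Y+\kappa^2)^{-1}=R_\kappa+T_\kappa\Gamma_Y(\kappa)^{-1}T_\kappa^*\,,
\end{equation}
for large $\kappa$, where $\Gamma_Y(\kappa)\ge1$. It shows that $H_Y$
is bounded below and acts as $-\Delta$ on $C_0^\infty(\R^d\setminus
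Y)$. Let $N_-(\cdot)$ denote the dimension, possibly infinite, of the
spectral subspace belonging to $(-\infty,0)$. We shall use the
Birman--Schwinger principle in the following form.

\begin{lemma} \label{BS}
For every $\kappa>0$ the operators $H_Y+\kappa^2$ and
$\Gamma_Y(\kappa)$ have the same $N_-$ and kernels of the same
dimension, and zero belongs to the essential spectrum of both or of
neither.
\end{lemma}
{\sl Proof:} Take a large $\kappa_1>\kappa$ and put
$t=\kappa_1^2-\kappa^2$, $\Gamma_1=\Gamma_Y(\kappa_1)$ and
$B=t^{-1}-R_{\kappa_1}\ge t^{-1}-\kappa_1^{-2}>0$. The resolvent
identity gives $B^{-1}T_{\kappa_1}=tT_\kappa$ and
$tT_{\kappa_1}^*T_\kappa=\Gamma_1-\Gamma_Y(\kappa)$. With
$X=B^{-1/2}T_{\kappa_1}\Gamma_1^{-1/2}$ we therefore have
\begin{align*}
t^{-1}(H_Y+\kappa^2)(H_Y+\kappa_1^2)^{-1}
&=t^{-1}-(H_Y+\kappa_1^2)^{-1}=B^{1/2}(1-XX^*)B^{1/2}, \\
\Gamma_Y(\kappa)&=\Gamma_1^{1/2}(1-X^*X)\Gamma_1^{1/2}.
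\end{align*}
Conjugation by a boundedly invertible positive operator preserves
$N_-$, the dimension of the kernel and the Fredholm property. It
remains to recall that $XX^*$ and $X^*X$ are unitarily equivalent on
the orthogonal complements of their kernels. \quad\QED\vspace{2mm}

Following \cite{Ex1} we write
$\Gamma_Y(\kappa)=\Gamma_{Y_0}(\kappa)-D^\kappa$. The matrix
$D^\kappa$ has zero diagonal, and its other entries and its row sums
are
$$ D^\kappa_{jk}=G_\kappa(\varrho_{jk})-G_\kappa(|j-k|)
=\int_{\varrho_{jk}}^{|j-k|}g_\kappa(r)\,\D r\ge0\,,\qquad
V_j^\kappa:=\sum_kD^\kappa_{jk}\,. $$
They are non-increasing in $\kappa$. Expanding the squares one checks
that
\begin{equation} \label{gsr}
(\psi,\Gamma_Y(\kappa)\psi)=s(\kappa)\|\psi\|^2
+\sum_{j<k}G_\kappa(\varrho_{jk})|\psi_j-\psi_k|^2
-\sum_jV^\kappa_j|\psi_j|^2,
\end{equation}
where $s(\kappa):=\alpha-\xi_\kappa-2\sum_{n\ge1}G_\kappa(n)$. In
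particular, $\Gamma_{Y_0}(\kappa)$ is the Fourier multiplier with the
symbol
\begin{equation} \label{symbol}
s(\kappa)+4\sum_{n\ge1}G_\kappa(n)\sin^2\frac{n\theta}{2}\,,\qquad
|\theta|\le\pi\,.
\end{equation}
We have $\D s/\D\kappa^2=\sum_{n\in\Z}F_\kappa(|n|)>0$, and $s$ runs
from $-\infty$ to $+\infty$. It thus has a unique zero $\kappa_0$, and
Lemma~\ref{BS} gives
$$ E:=\inf\sigma(H_{Y_0})=-\kappa_0^2\,. $$
From now on $G,g,F,D,V$ without the index $\kappa$ refer to
$\kappa_0$, and $\kappa\ge\kappa_0$ is related to $\eps\ge0$ by
$\kappa^2=\kappa_0^2+\eps$. We put
$$ N_Y(\eps):=N_-(H_Y-E+\eps)=N_-(\Gamma_Y(\kappa))\,, $$
$$ m_i:=\sum_{j\le i<k}(k-j)\,G(\varrho_{jk})\in(0,\infty]\,,\qquad
f_j:=\sum_kF(\varrho_{jk})\,. $$
For the straight chain the last two quantities equal
$$ m:=\sum_{n\ge1}n^2G(n)\,,\qquad f:=\sum_{n\in\Z}F(|n|)\,. $$
Finally, let $\nabla\psi_j:=\psi_{j+1}-\psi_j$ and
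$h_0:=\nabla^*\nabla$, and for a bounded real sequence $W$ let
$\nu(W,\eps):=N_-(h_0-W+\eps)$.

\begin{lemma} \label{forms}
For any chain and any $\eps\ge0$ we have
$\Gamma_Y(\kappa)\ge\Gamma_{Y_0}(\kappa)-V$ and
\begin{equation} \label{upper}
(\psi,\Gamma_Y(\kappa)\psi)\le\sum_j\Big(m_j|\nabla\psi_j|^2
+(f_j\eps-V_j)|\psi_j|^2\Big)\,.
\end{equation}
Moreover,
\begin{equation} \label{upper0}
(\psi,\Gamma_Y(\kappa)\psi)\le m\|\nabla\psi\|^2+f\eps\|\psi\|^2
-(\psi,D^\kappa\psi)\,.
\end{equation}
\end{lemma}
{\sl Proof:} By (\ref{schur}), $D^\kappa\le V^\kappa\le V$ as
operators, which is the first claim. For $\eps=0$, (\ref{upper})
follows from (\ref{gsr}) and $|\psi_j-\psi_k|^2\le(k-j)\sum_{j\le
i<k}|\nabla\psi_i|^2$. The entries of
$\Gamma_Y(\kappa)-\Gamma_Y(\kappa_0)$ lie between $0$ and $\eps
F(\varrho_{jk})$, so (\ref{schur}) extends it to $\eps>0$. Applying
(\ref{upper}) to $Y_0$ we get (\ref{upper0}). \quad\QED\vspace{2mm}

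To relate $D^\kappa$ to the curvature, note that $y_{j+n}-y_j$ is a
sum of $n$ unit vectors. Hence $Q_{j,n}:=n^2-\varrho_{j,j+n}^2$ equals
\begin{equation} \label{Q}
\sum_{j\le i<k<j+n}|t_k-t_i|^2=\sum_{u,v=1}^{n-1}\min(u,v)\,
\big(n-\max(u,v)\big)\;b_{j+u}\cdot b_{j+v}\,.
\end{equation}
In particular $Q_{j,2}=\beta_{j+1}^2$. The coefficients in (\ref{Q})
are at most $n^2/4$, and $n-\varrho_{j,j+n}$ lies between
$Q_{j,n}/(2n)$ and $Q_{j,n}/n$. Therefore
\begin{equation} \label{Dbound}
\frac{g_\kappa(n)}{2n}\,Q_{j,n}\;\le\;D^\kappa_{j,j+n}\;\le\;
\frac{n^2}{4}\,g_\kappa(r(n))\sum_{j<i<j+n}\beta_i^2\,,
\end{equation}
and for fixed $n$, as $Q_{j,n}\to0$,
\begin{equation} \label{Dasym}
D_{j,j+n}=\frac{g(n)}{2n}\,Q_{j,n}\,\big(1+O(Q_{j,n})\big)\,.
\end{equation}
For the two-sided estimates we need a quantitative form of {\em (h2)}:
\begin{description}
\item{\em (h3)} $\;\sum_{n\ge1}n^5g(r(n))\le M$ for some $M<\infty$.
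\end{description}
It holds if $\liminf r(n)/\ln n>6/\kappa_0$, and in particular for all
the chains of \cite{Ex1}. Since $g$ decreases from $+\infty$ to zero,
{\em (h3)} bounds $r(n)$ from below by a positive sequence which tends
to infinity and depends only on $d,\alpha,M$.


\section{The essential spectrum}

We first record how the coefficients in Lemma~\ref{forms} behave where
the chain is almost straight.

\begin{lemma} \label{local}
Under (h1) and (h2) we have $V_j\to0$ and $f_j\to f$ as
$|j|\to\infty$; under (h1) and (h3) also $m_j\to m$. For chains
satisfying (h3) with a fixed $M$, the same three limits hold uniformly
in $j$ as $\sup_i\beta_i\to0$.
\end{lemma}
{\sl Proof:} Split each defining series according to whether the two
indices differ by less than $n$ or not. The first part has a fixed
finite number of terms, and by (\ref{Q}) each of them tends to its
value for the straight chain. In the second part all distances are at
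least $r(n)$. For $V_j$ and $f_j$ this part is therefore uniformly
small for large $n$ by the packing bound. For $m_j$ it is at most
$\sum_{k\ge n}k^2G(r(k))\le M/(\kappa_0n^3)$. \quad\QED

\begin{proposition} \label{essent}
For any chain and any $\alpha\in\R$ the following are equivalent:
\\ (i) the assumptions (h1) and (h2) hold;
\\ (ii) $\ess(H_Y)=\sigma(H_{Y_0})$;
\\ (iii) $\inf\ess(H_Y)\ge E$.
\end{proposition}
{\sl Proof:} Assume (i). The proof of Lemma~\ref{local} gives
$V^\kappa_j\to0$ for every $\kappa>0$. By (\ref{schur}) we have $0\le
D^\kappa+V^\kappa\le2V^\kappa$, so $D^\kappa$ is compact. By
Lemma~\ref{BS}, $H_Y$ and $H_{Y_0}$ then have the same negative
essential spectrum, and the spectrum of $H_{Y_0}$ is purely essential
by translation invariance.

Given $R>1$, choose $n$ with $r(n)>3R$. If $j$ is large, the vertices
$y_k$ with $|k-j|<n$ lie within unit distance of the line $y_j+\R
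t_j$. For a unit vector $v\perp t_j$, the ball of radius $R$ about
$y_j+2Rv$ then contains no vertex. Plane waves cut off to such balls
form Weyl sequences, so $[0,\infty)\subset\ess(H_Y)$. The same applies
to $Y_0$, and this proves (ii), which obviously implies (iii).

Suppose now that (i) fails. Then there are numbers $R<R'$ and a
sequence of pairs $(j,k)$ with $|j|,|k|\to\infty$ and $\varrho_{jk}\le
R<R'\le|j-k|$. Indeed, if {\em (h1)} fails, we take $k=j+2$ and
$R'=2$. If {\em (h2)} fails, there are pairs with $|j-k|\to\infty$ and
bounded $\varrho_{jk}$, and both indices escape to infinity because a
bounded set contains finitely many vertices. For these pairs and all
$\eps\le1$ we have $D^\kappa_{jk}\ge\delta$ with a fixed $\delta>0$.
Given a positive integer $L$, put
$$ \psi_i=(1-|i-j|/L)_++(1-|i-k|/L)_+\,. $$
Since $\psi$ and the entries of $D^\kappa$ are non-negative,
(\ref{upper0}) gives
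$$ (\psi,\Gamma_Y(\kappa)\psi)\le\frac{8m}{L}+8Lf\eps-2\delta
\le-\delta\,, $$
if we fix first a large $L$ and then a small $\eps>0$. These vectors
tend weakly to zero along the sequence of pairs, so the negative part
of $\Gamma_Y(\kappa)$ cannot have finite rank. Thus $N_Y(\eps)=\infty$
and $\inf\ess(H_Y)\le E-\eps$, i.e.\ (iii) fails. \quad\QED


\section{Discrete spectrum due to bending}

For a finite interval $I\subset\Z$ with $|I|$ sites put
$B_I:=\sum_{j\in I}\beta_j^2$, and let
$$ \Lambda:=\sup_I\,\min\big\{B_I^2,\;B_I/|I|\big\}\,. $$
We have $\Lambda\le4$, and $\Lambda>0$ unless the chain is straight.
Our main result is the following.

\begin{theorem} \label{main}
Let $Y$ be a non-straight chain in $\R^d$, $d=2,3$, and $\alpha\in\R$.
\\[1mm]
(i) We have $\inf\sigma(H_Y)\le E-c_0\Lambda<E$, where $c_0>0$ depends
only on $d$ and $\alpha$. The spectrum below $E$ consists of isolated
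eigenvalues $E_1\le E_2\le\dots$ of finite multiplicity if and only if
(h1) and (h2) hold.
\\[1mm]
(ii) Under (h1) and (h3) there are $c,C>0$, depending only on
$d,\alpha,M$, such that
\begin{gather}
c_0\Lambda\le E-E_1\le C\Lambda\,, \label{gap} \\
c\sum_j\beta_j^2\;\le\;\sum_n\sqrt{E-E_n}\;\le\;C\sum_j\beta_j^2\,,
\label{LT} \\
1\le N_Y(0)\le1+C\sum_j(1+|j|)\,\beta_j^2\,. \label{barg}
\end{gather}
The sums may be infinite. The lower bound in (\ref{LT}) extends to
$0<\gamma\le\frac12$ and the upper one to $\gamma\ge\frac12$, as
inequalities between $\sum_n(E-E_n)^\gamma$ and
$\sum_j\beta_j^{2\gamma+1}$ with constants depending also on $\gamma$.
\end{theorem}
{\sl Proof:} The second claim in (i) follows from
Proposition~\ref{essent}. To prove the first, note that by
(\ref{Dbound}) there is $q=q(d,\alpha)>0$ with
$2D^\kappa_{j-1,j+1}\ge q\beta_j^2$ for all $j$ and $\eps\le1$. Take
$I$ with $B_I>0$, enlarge it by one site at each end to an interval
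$I'$, and put
$$ \psi_j=\big(1-{\rm dist}(j,I')/L\big)_+\,,\qquad
L=\lceil4m/(qB_I)\rceil\,. $$
Then $\|\nabla\psi\|^2=2/L$, $\|\psi\|^2\le|I|+2L$ and
$(\psi,D^\kappa\psi)\ge qB_I$, so (\ref{upper0}) yields
$$ (\psi,\Gamma_Y(\kappa)\psi)\le f\eps\Big(3|I|+\frac{8m}{qB_I}\Big)
-\frac{qB_I}{2}\,. $$
Choose $c_0\le\frac14$ so that $c_0f(3+8m/q)<q/2$. Then
$\eps=c_0\min\{B_I^2,B_I/|I|\}$ is at most one and makes the
right-hand side negative. Hence $\inf\sigma(H_Y)<E-\eps$, and taking
the supremum over $I$ we get (i).

In the rest of the proof we assume {\em (h1)} and {\em (h3)}, and
$c,C$ denote positive constants which depend only on $d,\alpha,M$ and
may change from line to line. We reduce the problem to a Schr\"odinger
operator on $\Z$.

\begin{lemma} \label{compare}
We have $\nu(cV,\eps)\le N_Y(\eps)\le\nu(CV,\eps)$ for all $\eps\ge0$.
Moreover, there are $w_u\ge0$ with $\sum_{u\in\Z}(1+u^2)w_u\le M$ such
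that
\begin{equation} \label{Vbound}
\tfrac14\,g(2)\,\beta_{j+1}^2\le V_j\le\sum_iw_{j-i}\,\beta_i^2\,.
\end{equation}
\end{lemma}
{\sl Proof:} The bounds (\ref{Vbound}) follow from (\ref{Dbound}) with
$w_u=\frac14\sum_{n>|u|}n^2g(r(n))$. In particular, $V\le4M$. We have
$m_j\le M/\kappa_0$, and $f_j\le C$ by the packing bound. Thus
(\ref{upper}) gives $\Gamma_Y(\kappa)\le C(h_0+\eps)-V$, which is the
lower bound on $N_Y$.

Define $\kappa_*$ by $s(\kappa_*)=4M$. Lemma~\ref{forms} and
(\ref{symbol}) give
$$ \Gamma_Y(\kappa)\ge s(\kappa)+G_\kappa(1)\,h_0-V\,. $$
The right-hand side is non-negative for $\kappa\ge\kappa_*$. For
$\kappa_0\le\kappa\le\kappa_*$ we have $s(\kappa)\ge c\eps$ and
$G_\kappa(1)\ge c$, so it is at least $c(h_0+\eps)-V$. This is the
upper bound. \quad\QED\vspace{2mm}

The lemma transfers moment inequalities from $h_0-W$ to $H_Y$, because
$\sum_n(E-E_n)^\gamma=\gamma\int_0^\infty
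N_Y(\eps)\,\eps^{\gamma-1}\D\eps$. Hundertmark and Simon
\cite[Prop.~2.1, Thms.~2.8, 2.9]{HS} proved that for $0\le W_j\to0$
and $\gamma\ge\frac12$,
\begin{equation} \label{HuSi}
\tr(h_0-W)_-^\gamma\le C_\gamma\sum_jW_j^{\gamma+1/2}\,,\qquad
C_{1/2}=\tfrac12\,.
\end{equation}
We also need a converse. In the continuum such bounds are due to
Schmincke \cite{Sch} for $\gamma=\frac12$, and to Damanik and Remling
\cite{DR} for smaller $\gamma$. The following lattice version uses, as
\cite{DR} does, intervals whose length is adapted to the potential.

\begin{lemma} \label{reverse}
For $0<\gamma\le\frac12$ there is $c_\gamma>0$ such that
$\tr(h_0-W)_-^\gamma\ge c_\gamma\sum_jW_j^{\gamma+1/2}$ whenever $0\le
W\le1$ and $W_j\to0$.
\end{lemma}
{\sl Proof:} By monotonicity we may assume that $W$ has finite,
non-empty support. For $j$ in the support let $L_j$ be the least
positive integer $L$ with $L\sum_{|i-j|\le L}W_i\ge4$. Since $W\le1$,
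we have $L_j\ge2$. Go through these $j$ in the order of non-decreasing
$L_j$, and select $j$ if $[j-2L_j,j+2L_j]$ is disjoint from the
corresponding intervals of all points selected before. Every $j$ in
the support can then be assigned to a selected $k$ with $L_k\le L_j$
and $|j-k|\le4L_j$.

For a selected $k$ let $\psi_i$ equal one for $|i-k|\le L_k$, decrease
linearly to zero at $|i-k|=2L_k$, and vanish beyond. Then
$(\psi,(h_0-W)\psi)\le-2/L_k$ and $\|\psi\|^2\le4L_k$. The supports of
these vectors are disjoint and not adjacent, so the minimax principle
gives
$$ \tr(h_0-W)_-^\gamma\ge\sum_{k\ {\rm selected}}(2L_k^2)^{-\gamma}. $$

Fix a selected $k$ and $R=2^lL_k$, $l=0,1,\dots$. The points $j$
assigned to $k$ with $R\le L_j<2R$ satisfy $|j-k|<8R$, so they are
covered by 16 intervals of $R$ sites. If one of these intervals
contains such a $j$, the minimality of $L_j$ shows that the sum of $W$
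over it is less than $4/(R-1)\le8/R$. By H\"older's inequality the sum
of $W^{\gamma+1/2}$ over it is at most $8R^{-2\gamma}$. Summing over
$l$, we see that the points assigned to $k$ contribute at most
$128(1-4^{-\gamma})^{-1}L_k^{-2\gamma}$ to $\sum_jW_j^{\gamma+1/2}$.
\quad\QED\vspace{2mm}

\noindent{\sl Proof of Theorem~\ref{main}, continued:} The upper
moment bounds follow from Lemma~\ref{compare}, (\ref{HuSi}), and
Young's inequality applied to (\ref{Vbound}). The lower ones follow
from Lemmas~\ref{compare} and \ref{reverse} with $W_j=c\beta_{j+1}^2$,
where $c\le\frac14$ is small enough.

To get the upper bound in (\ref{gap}), put
$L=\lceil\Lambda^{-1/2}\rceil\le3\Lambda^{-1/2}$. Every interval $I$
of $L$ sites satisfies
$B_I\le\max\{\Lambda^{1/2},L\Lambda\}\le3\Lambda^{1/2}$, and hence
$\sum_IV_j\le3M\Lambda^{1/2}$ by (\ref{Vbound}). Furthermore,
$$ \max_I|\psi_j|^2\le L^{-1}\|\psi\|^2_{\ell^2(I)}
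+2\|\psi\|_{\ell^2(I)}\|\nabla\psi\|_{\ell^2(I)}\,. $$
Summing over a partition of $\Z$ into such intervals we obtain
$$ (\psi,V\psi)\le3M\big(\Lambda\|\psi\|^2
+2\Lambda^{1/2}\|\psi\|\,\|\nabla\psi\|\big)\,. $$
For the potential $W=CV$ of Lemma~\ref{compare} this implies
$h_0-W\ge-C'\Lambda$ with $C'=3CM+9C^2M^2$, so $E-E_1\le C'\Lambda$.

For (\ref{barg}) we use Bargmann's argument with the same $W$. Suppose
that $h_0-W$ is negative definite on an $N$-dimensional space of
sequences with $\psi_0=0$. Choose a basis $\psi^{(1)},\dots,\psi^{(N)}$
of this space with orthonormal gradients. Bessel's inequality gives
$\sum_l|\psi^{(l)}_j|^2\le|j|$, and so
$N\le\sum_l(\psi^{(l)},W\psi^{(l)})\le\sum_j|j|W_j$. Consequently
$\nu(W,0)\le1+\sum_j|j|W_j$, and (\ref{Vbound}) completes the proof.
\quad\QED


\section{Slow decay and weak bending}

In two regimes the estimates can be sharpened to exact asymptotics.
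Both are governed by the exponentially decaying sequence
$$ A_l:=\sum_{n\ge|l|+2}\binom{n-|l|+1}{3}\,\frac{g(n)}{n}\,,\qquad
l\in\Z\,. $$
The binomial coefficient here is the sum of the coefficients in
(\ref{Q}) along the diagonal $v-u=l$.

Fix $p\in(0,1]$. We say that a bounded sequence $\{x_j\}$ has the {\em
means} $x^\pm$ if
$$ \lim_{n\to\infty}\frac{1}{\tau n^p}\sum_{n\le\pm j<n+\tau n^p}x_j
=x^\pm\qquad\text{for every }\tau>0\,. $$
This is the case, for instance, if $x_j\to x^\pm$ as $j\to\pm\infty$.
We assume that
\begin{description}
\item{\em (h4)} $\;\beta_j=O(|j|^{-p})$, and for each $l\ge0$ the
sequence $|j|^{2p}\,b_j\cdot b_{j+l}$ has means $\chi_l^\pm$.
\end{description}

\begin{theorem} \label{slow}
Assume (h3) and (h4), and put
$a_\pm:=m^{-1}\sum_{l\in\Z}A_l\,\chi^\pm_{|l|}$. Then $a_\pm\ge
g(2)\chi_0^\pm/(2m)$. If $p<1$, we have
$$ \lim_{\eps\to0+}\Big(\frac{f\eps}{m}\Big)^{\frac{1-p}{2p}}N_Y(\eps)
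=\frac{a_+^{1/(2p)}+a_-^{1/(2p)}}{\pi}\int_0^1\sqrt{x^{-2p}-1}\;\D x\,. $$
If $p=1$, we have
$$ \lim_{\eps\to0+}\frac{N_Y(\eps)}{|\ln\eps|}
=\frac{1}{2\pi}\sum_\pm\sqrt{\max\{a_\pm-\tfrac14,\,0\}}\,. $$
In the latter case the number of eigenvalues below $E$ is infinite if
$\max a_\pm>\frac14$ and finite if $\max a_\pm<\frac14$.
\end{theorem}
{\sl Proof:} We begin by identifying the constants in
Lemma~\ref{compare}. Separating the quasimomenta near the band edge,
as we do here, is a standard device, cf.\ \cite{BKRS, Ra}.

\begin{lemma} \label{sharp}
Assume (h1) and (h3). For each $\eta\in(0,1)$ there is
$K=K(\eta,\alpha,Y)$ such that for all $\eps\ge0$
$$ \nu\Big(\frac{1-\eta}{m}\,V,\frac{f\eps}{m}\Big)-K\le N_Y(\eps)\le
\nu\Big(\frac{1+\eta}{m}\,V,\frac{f\eps}{m}\Big)+K\,. $$
One can take $K=0$ if $\sup_j\beta_j$ is less than a positive number
depending only on $\eta,d,\alpha,M$.
\end{lemma}
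{\sl Proof:} Define $\delta\in(0,\eta)$ by
$(1+\delta)/(1-\delta)=1+\eta$. By Lemma~\ref{local} there is $J$ such
that $m_j\le(1+\delta)m$ and $f_j\le(1+\delta)f$ for $|j|\ge J$. On
sequences vanishing in $[-J,J]$, which form a subspace of codimension
$2J+1$, (\ref{upper}) bounds $\Gamma_Y(\kappa)$ by
$(1+\delta)(mh_0+f\eps)-V$. This gives the lower bound. If
$\sup_j\beta_j$ is small, no restriction to a subspace is needed.

The second term of (\ref{symbol}) divided by $4\sin^2(\theta/2)$ is
jointly continuous in $(\kappa,\theta)$. It equals $m$ at
$(\kappa_0,0)$ and is at least $G_\kappa(1)$. Also $s(\kappa)/\eps\to
f$ as $\eps\to0$. Hence there are positive $\theta_0,\eps_0,q$,
depending only on $\eta,d,\alpha$, such that for $\eps\le\eps_0$
$$ \Gamma_{Y_0}(\kappa)\ge(1-\delta)P(mh_0+f\eps)P+qP^\perp, $$
where $P$ is the projection onto $|\theta|\le\theta_0$. Decreasing
$q$, we may assume that $s(\kappa)\ge q$ for $\eps\ge\eps_0$. Since
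$V\ge0$,
$$ V\le(1+\delta)PVP+(1+\delta^{-1})P^\perp VP^\perp. $$
Insert both inequalities into
$\Gamma_Y(\kappa)\ge\Gamma_{Y_0}(\kappa)-V$. Compression to a subspace
does not increase $N_-$, so for $\eps\le\eps_0$
$$ N_Y(\eps)\le\nu\Big(\frac{1+\eta}{m}\,V,\frac{f\eps}{m}\Big)
+\#\{j:\,(1+\delta^{-1})V_j>q\}\,. $$
The same holds for $\eps>\eps_0$, where $\Gamma_Y(\kappa)\ge q-V$. By
Lemma~\ref{local} the last term is finite, and it vanishes if
$\sup_j\beta_j$ is small. \quad\QED\vspace{2mm}

The next lemma reduces the lattice problem to classical asymptotics on
a halfline; for $p=1$ these go back to Kirsch and Simon \cite{KS}.

\begin{lemma} \label{model}
Let $W\ge0$, and let $|j|^{2p}W_j$ be bounded and have means $a_\pm$.
Then $\nu(W,f\eps/m)$ satisfies the limit relations stated for
$N_Y(\eps)$ in Theorem~\ref{slow}. It is bounded if $p=1$ and $\max
a_\pm<\frac14$.
\end{lemma}
{\sl Proof:} We write $\eps$ in place of $f\eps/m$. On $H^1(\R)$
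consider the form
$$ \int|u'|^2\,\D x+\sum_j(\eps-W_j)|u(j)|^2. $$
It is not smaller than the form of $h_0-W+\eps$ at $u|_\Z$, with
equality if $u$ is linear between the integers. Its $N_-$ therefore
equals $\nu(W,\eps)$. Impose Dirichlet conditions at integers $\pm
n_0$ and discard the interval between them. This changes $N_-$ by at
most $2n_0+1$. The two halflines are treated alike, so we take $u\in
H^1_0(n_0,\infty)$ and write $a=a_+$.

Fix a small $\eta>0$. For $\eps\le\eta^2$ we have
$$ \eps\,\Big|\sum_j|u(j)|^2-\|u\|^2\Big|\le2\eps\|u\|\,\|u'\|
\le\eta\big(\|u'\|^2+\eps\|u\|^2\big)\,. $$
To treat the potential, put $\phi=x^{-2p}|u|^2$ and consider the
signed measure $\omega=\sum_jj^{2p}W_j\delta_j-a\,\D x$. Given
$\tau>0$, divide $[n_0,\infty)$ into consecutive intervals of the form
$J=[n,\lceil n+\tau n^p\rceil)$. We have $|\omega|(J)\le C|J|$ with $C$
independent of $\tau$. If $n_0$ is large, we also have
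$|\omega(J)|\le\tau|J|$, and $|J|\le2\tau x^p$ for $x\in J$. Comparing
$\phi$ with its average over $J$, we get
$$ \Big|\int_J\phi\,\D\omega\Big|\le\tau\int_J\phi\,\D x
+2C\tau\int_Jx^p|\phi'|\,\D x\,. $$
Here $x^p|\phi'|\le3\phi+|u'|^2$, because $p\le1\le x$. Choose $\tau$
small and then $n_0$ large. Our form then differs from that of
$S+\eps$, where $S=-\D^2/\D x^2-ax^{-2p}$, by at most
$$ \eta\int\big(2|u'|^2+\eps|u|^2+x^{-2p}|u|^2\big)\,\D x\,. $$
If $p=1$ and $a<\frac14$, Hardy's inequality shows that the form is
non-negative for small $\eta$, which proves the last claim.

The stated limits are continuous in $a$ and independent of $n_0$, and
$\eta$ is arbitrary. It thus remains to find the asymptotics of
$N_-(S+\eps)$ for $a>0$. By oscillation theory this number is, up to
$O(1)$, the number of zeros of a real solution of
$u''+(ax^{-2p}-\eps)u=0$ in $(n_0,X)$, where $X=(a/\eps)^{1/(2p)}$.
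Let $0<\delta<1$.

For $p=1$, solutions of $u''+ax^{-2}u=0$ have
$\pi^{-1}(a-\frac14)_+^{1/2}\ln X+O(1)$ zeros in $(n_0,X)$. By Sturm
comparison this is an upper bound. A lower bound of the same form,
with $a(1-\delta^2)$ in place of $a$, comes from the interval
$(n_0,\delta X)$. Since $\ln X=\frac12|\ln\eps|+O(1)$, the claim
follows as $\delta\to0$.

For $p<1$, comparison with constant coefficients on dyadic intervals
shows that $(n_0,\delta X)$ contains $O(\ln X)+O((\delta X)^{1-p})$
zeros. Divide $(\delta X,X)$ into $k$ equal parts and compare again.
Up to $O(k)$, the number of zeros there lies between the lower and
upper Riemann sums of
$$ \frac{X\sqrt\eps}{\pi}\int_\delta^1\sqrt{x^{-2p}-1}\;\D x\,,\qquad
X\sqrt\eps=\sqrt a\,X^{1-p}=a^{1/(2p)}\eps^{-(1-p)/(2p)}. $$
We let $\eps\to0$, then $k\to\infty$ and finally $\delta\to0$.
\quad\QED\vspace{2mm}

\noindent{\sl Proof of Theorem~\ref{slow}, continued:} A fixed shift of
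the index does not change the means of a bounded sequence. By
(\ref{Q}), (\ref{Dasym}) and {\em (h4)}, both $|j|^{2p}D_{j,j+n}$ and
$|j|^{2p}D_{j,j-n}$ therefore have the means
$$ \frac{g(n)}{2n}\sum_{|l|\le n-2}\binom{n-|l|+1}{3}\chi^\pm_{|l|}\,. $$
For $|i-j|<n$ we have $|j|\le n(1+|i|)$ and hence
$|j|^{2p}\beta_i^2\le Cn^2$. Thus (\ref{Dbound}) gives
$|j|^{2p}D_{j,j\pm n}\le Cn^5g(r(n))$, and {\em (h3)} allows us to sum
over $n$. It follows that $|j|^{2p}V_j$ is bounded and has the means
$ma_\pm$. Each $n$ contributes a non-negative amount, and $n=2$ gives
the stated lower bound on $a_\pm$. It remains to apply
Lemma~\ref{model} to the two potentials in Lemma~\ref{sharp} and to
let $\eta\to0$; for the finiteness claim one small $\eta$ suffices.
\quad\QED\vspace{2mm}

The second regime is the counterpart for chains of the result of
\cite{EK}. Here the bending need not be planar or compactly supported.

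\begin{theorem} \label{weak}
Consider non-straight chains satisfying (h3) with a fixed $M$, and put
$\Theta:=\sum_j(1+|j|)\beta_j^2$. If $\Theta$ is small enough, $H_Y$
has exactly one eigenvalue below $E$, and as $\Theta\to0$,
$$ \sqrt{E-E_1}=\frac{1+o(1)}{2\sqrt{mf}}\;
\sum_{j,k}A_{j-k}\;b_j\cdot b_k\,. $$
\end{theorem}
{\sl Proof:} Uniqueness follows from (\ref{barg}). For a non-zero
summable $W\ge0$ put $e(W)=-\inf\sigma(h_0-W)$ and
$\lambda=\frac12\sum_jW_j$. The vector $\psi_j=\e^{-\lambda|j|}$
satisfies $\|\psi\|^2=\coth\lambda$ and
$\|\nabla\psi\|^2=2\tanh(\lambda/2)\le\lambda$. Together with
(\ref{HuSi}) this gives
$$ \lambda\tanh\lambda\,\Big(1-2\sum_j|j|W_j\Big)\le e(W)\le\lambda^2. $$
For fixed $\eta$ and small $\Theta$, Lemma~\ref{sharp} holds with
$K=0$, so $f(E-E_1)/m$ lies between the two numbers
$e((1\pm\eta)V/m)$. By (\ref{Vbound}), $\sum_j(1+|j|)V_j\le M\Theta$.
Consequently,
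$$ \sqrt{E-E_1}=\frac{1+o(1)}{2\sqrt{mf}}\sum_jV_j\,,\qquad
\sum_jV_j=2\sum_{n\ge2}\sum_jD_{j,j+n}\,. $$
On the other hand, (\ref{Q}) shows that
$$ \Sigma:=\sum_{j,k}A_{j-k}\;b_j\cdot b_k
=\sum_{n\ge2}\frac{g(n)}{n}\sum_jQ_{j,n}
\ge\frac{g(2)}{2}\sum_j\beta_j^2\,. $$
By (\ref{Dbound}) we have $\Sigma\le\sum_jV_j$, and the terms with
$n>n_1$ contribute at most $Mn_1^{-2}\sum_j\beta_j^2$ to $\sum_jV_j$.
By (\ref{Dasym}) those with $n\le n_1$ contribute at most
$(1+o(1))\Sigma$. As $n_1$ is arbitrary, $\sum_jV_j=(1+o(1))\Sigma$.
\quad\QED


\section{Concluding remarks}

We finish with examples. The chains in them lie in a plane, identified
with $\mathbb{C}$, and may be regarded in either dimension. The first
shows the critical constant of Theorem~\ref{slow} at work.

\begin{example}
{\rm Let $y_0=0$ and $t_j=|j+\frac12|^{i\lambda}$ with $\lambda>0$. The
midpoint rule gives $y_j=\zeta(j)+O(1)$, where
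$\zeta(x)=x|x|^{i\lambda}/(1+i\lambda)$ is a double logarithmic
spiral. We have $|\zeta(x)-\zeta(x')|\ge c|x-x'|$. For arguments of
equal sign this is seen by comparing moduli, and for opposite signs it
holds because $1+u^{1+i\lambda}$ does not vanish on $[0,1]$. Hence
$r(n)\ge cn-C$. Since $\beta_j\to0$, only finitely many pairs of
vertices are closer than $\frac12$. Each difference $y_j-y_k$, $j\ne
k$, is analytic in $\lambda$ and non-zero at $\lambda=0$. Apart from
countably many $\lambda$ we thus obtain a chain satisfying {\em (h3)}.

This chain violates (\ref{old}) for every $\mu>0$, because
$\varrho_{jk}/|j-k|$ has a limit smaller than one as $k\to\infty$ with
$j/k\to u\in(0,1)$. It satisfies {\em (h4)} with $p=1$ and
$\chi_l^\pm=\lambda^2$. Therefore $a_\pm=a_*\lambda^2$, where
$$ a_*=\frac1m\sum_lA_l=\frac{1}{12m}\sum_{n\ge2}n(n^2-1)\,g(n)\,. $$
There is always a bound state. The number of eigenvalues below $E$ is
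finite if $4a_*\lambda^2<1$ and infinite if $4a_*\lambda^2>1$. For
$d=3$ we have $2\sinh(\kappa_0/2)=\e^{-2\pi\alpha}$, and the series can
be summed:
$$ 12a_*=1+\kappa_0\Big(\coth\frac{\kappa_0}{2}-1+\e^{-\kappa_0}\Big)
+4\sinh^2\frac{\kappa_0}{2}\;\ln\big(1-\e^{-\kappa_0}\big)\,. $$
As $\kappa_0\to0$, $a_*$ tends to $\frac14$, the familiar coefficient
of the squared curvature for thin tubes. As $\kappa_0\to\infty$ it
tends to zero.}
\end{example}

\begin{example}
{\rm Let $t_j=\e^{i\varphi_j}$ with $\varphi_j=(-1)^j(1+|j|)^{-p}$,
$0<p<1$. This flattening zigzag has $r(n)\ge n/2$ and satisfies {\em
(h4)} with $\chi_l^\pm=4(-1)^l$, so $a_\pm>0$. By Theorem~\ref{slow}
there are infinitely many bound states, and $n^{2p/(1-p)}(E-E_n)$ has
a finite positive limit. The argument of \cite{Ex1} yields one of them
if $p>\frac14$ and does not apply otherwise.}
\end{example}

Neither {\em (h1)} nor {\em (h2)} can be dropped even if one asks only
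for a single discrete eigenvalue below $E$. A periodic zigzag
satisfies {\em (h2)} and has no discrete spectrum by translation
invariance. The hairpin with the vertices $j\pm\frac i2$, $j\ge0$,
satisfies {\em (h1)}. Its mirror symmetry splits $\Gamma_Y(\kappa)$
into two self-adjoint Toeplitz operators with bounded non-constant
symbols. Such operators have no eigenvalues \cite{HW}, so by
Lemma~\ref{BS} the Hamiltonian has no negative ones. Opening the
hairpin slowly shows that the logarithmic rate allowed by {\em (h3)}
is of the right order.

\begin{example}
{\rm Fix $0<\lambda<1/\kappa_0$. For $j\ge0$ let $y_j=x_j+iz_j$ and
$y_{-1-j}=x_j-iz_j$, where $2z_j=1+\lambda\ln(1+j/\lambda)$ and the
increasing sequence $x_j$ is chosen to make the edges of unit length.
Then $x_{j+1}-x_j\ge\frac12$, $\beta_j=O(j^{-2})$ and $r(n)=\lambda\ln
n+O(1)$. For large $j$ we have $V_j\ge G(2z_j)-G(2j+1)\ge1/j$.

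On mirror-symmetric sequences the middle term of (\ref{gsr}) at
$\kappa_0$ is at most $C\|\nabla\psi\|^2$, because
$|x_j-x_k|\ge\frac12|j-k|$. As in Lemma~\ref{forms}, it follows that
$\Gamma_Y(\kappa)\le C(h_0+\eps)-V$ on this subspace. We have
$V_j-C\eps\ge\eps$ on an interval whose length is of order
$\eps^{-1}$. Fill it with separated tent functions of width
$C'\eps^{-1/2}$, where $C'$ is large, and symmetrize them. This gives
$N_Y(\eps)\ge c\,\eps^{-1/2}$ for small $\eps$. Thus
$\sum_n\sqrt{E-E_n}$ diverges, although {\em (h1)} and {\em (h2)} hold
and $\sum_j\beta_j^2<\infty$.}
\end{example}

Several questions remain open. We have not determined the best
constants in (\ref{LT}), or the exact logarithmic rate at which its
upper bound fails. Theorem~\ref{slow} does not decide finiteness in
the borderline case $p=1$, $\max a_\pm=\frac14$. Nor have we studied
eigenvalues in the gap above the first band, where the sign of the
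entries of $D^\kappa$ no longer fixes the sign of the effective
potential.


\begin{thebibliography}{AGHH}
\bibitem[AGHH]{AGHH}
S.~Albeverio, F.~Gesztesy, R.~H\o egh-Krohn, H.~Holden: {\em Solvable
Models in Quantum Mechanics}, Springer 1988.
\bibitem[BKRS]{BKRS}
Ph.~Briet, H.~Kova\v{r}\'{\i}k, G.~Raikov, E.~Soccorsi: Eigenvalue
asymptotics in a twisted waveguide, {\em Commun. PDE} {\bf 34} (2009),
818--836.
\bibitem[CDFK]{CDFK}
B.~Chenaud, P.~Duclos, P.~Freitas, D.~Krej\v{c}i\v{r}\'{\i}k:
Geometrically induced discrete spectrum in curved tubes, {\em Diff.
Geom. Appl.} {\bf 23} (2005), 95--105.
\bibitem[DR]{DR}
D.~Damanik, C.~Remling: Schr\"odinger operators with many bound
states, {\em Duke Math. J.} {\bf 136} (2007), 51--80.
\bibitem[Ex1]{Ex1}
P.~Exner: Bound states of infinite curved polymer chains, {\em Lett.
Math. Phys.} {\bf 57} (2001), 87--96; arXiv:math-ph/0010046.
\bibitem[Ex2]{Ex2}
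P.~Exner: Leaky quantum graphs: a review, arXiv:0710.5903.
\bibitem[Ex3]{Ex3}
P.~Exner: Geometry effects in quantum dot families, arXiv:2305.12748.
\bibitem[Ex4]{Ex4}
P.~Exner: Discrete spectrum from local perturbations of leaky curves,
arXiv:2601.18325.
\bibitem[EI]{EI}
P.~Exner, T.~Ichinose: Geometrically induced spectrum in curved leaky
wires, {\em J. Phys.} {\bf A34} (2001), 1439--1450.
\bibitem[EK]{EK}
P.~Exner, S.~Kondej: Gap asymptotics in a weakly bent leaky quantum
wire, arXiv:1506.07309.
\bibitem[ELW]{ELW}
P.~Exner, H.~Linde, T.~Weidl: Lieb--Thirring inequalities for
geometrically induced bound states, arXiv:math-ph/0405046.
\bibitem[E\v S]{ES}
P.~Exner, P.~\v{S}eba: Bound states in curved quantum waveguides, {\em
J. Math. Phys.} {\bf 30} (1989), 2574--2580.
\bibitem[ESp]{ESp}
P.~Exner, D.~Spitzkopf: Local perturbations of potential well arrays,
arXiv:2504.04080.
\bibitem[EV]{EV}
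P.~Exner, S.~Vugalter: Bound states in bent soft waveguides, {\em J.
Spectr. Theory} {\bf 14} (2024), 427--457.
\bibitem[HW]{HW}
P.~Hartman, A.~Wintner: The spectra of Toeplitz's matrices, {\em Amer.
J. Math.} {\bf 76} (1954), 867--882.
\bibitem[HS]{HS}
D.~Hundertmark, B.~Simon: Lieb--Thirring inequalities for Jacobi
matrices, {\em J. Approx. Theory} {\bf 118} (2002), 106--130;
arXiv:math-ph/0112027.
\bibitem[KS]{KS}
W.~Kirsch, B.~Simon: Corrections to the classical behavior of the
number of bound states of Schr\"odinger operators, {\em Ann. Phys.}
{\bf 183} (1988), 122--130.
\bibitem[Kr]{Kr}
D.~Krej\v{c}i\v{r}\'{\i}k: Spectral geometry: old questions and new
answers, arXiv:2609.28602.
\bibitem[Ra]{Ra}
G.~Raikov: Spectral asymptotics for waveguides with perturbed periodic
twisting, {\em J. Spectr. Theory} {\bf 6} (2016), 331--372.
\bibitem[Sch]{Sch}
U.-W.~Schmincke: On Schr\"odinger's factorization method for
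Sturm--Liouville operators, {\em Proc. Roy. Soc. Edinburgh} {\bf A80}
(1978), 67--84.
\end{thebibliography}
\end{document}
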